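\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the homological invariance of hyperbolic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof, in all degrees, of the homological invariance theorem of Brunnbauer and Kotschick for hyperbolic cohomology classes. The required bounded primitive is given by a single formula. We also show by an example that the connectivity assumption in higher degrees cannot be omitted.
\end{abstract}

\maketitle

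\section{Introduction}\label{s:intro}

Cohomology classes which acquire a bounded primitive on the universal covering were singled out by Gromov~\cite{Gro}, and are now called hyperbolic. Following a result of K\c{e}dra~\cite[Theorem~5.1]{Ked} for manifolds, Brunnbauer and Kotschick~\cite[Theorems~2.4 and~2.5]{BK} proved that the hyperbolicity of a class of degree $k$ on $B\pi$ can be tested on any one finite complex with fundamental group $\pi$ and $(k-1)$-connected universal covering. This theorem, published jointly with Sch\"onlinner~\cite{BKS}, has since been applied in birational geometry~\cite{BCDT,FWW}. Its original proof extends a primitive over one cell after another, which calls for a uniform estimate at every step. Later approaches, by Gal and K\c{e}dra~\cite{GK} and by Claudon~\cite[Appendix]{BDT}, pass through weakly bounded group cocycles. The purpose of this note is to show that neither the extension process nor the group cocycles are needed.

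In Section~\ref{s:invariance} we prove the theorem, as Theorem~\ref{t:main}, for all degrees at once. We integrate the given primitive over simplices, pull back the resulting cochain, and extend it multilinearly. The last operation is Whitney's~\cite{Whi}, and we prove the two identities we need for it. Beyond the identification of de\,Rham and cellular cohomology, the argument uses only Stokes's theorem, cellular approximation, and the construction of $B\pi$ by attaching cells. It is compared with the earlier proofs in Remark~\ref{r:compare}.

The remaining sections are complements. In Section~\ref{s:amenable} we recall the known short proof that hyperbolic classes vanish for amenable groups, and in Section~\ref{s:examples} we give an application and discuss the connectivity assumption.

\section{Forms, cochains, and homological invariance}\label{s:invariance}

Coefficients are real throughout. Complexes are taken to be connected; otherwise one treats each component separately.

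Let $K$ be a simplicial complex. We realize a simplex with vertex set $S$ as the convex hull of the standard basis of $\R^S$, with its Euclidean metric. An element of $\Omega^q(K)$ is a family of smooth $q$-forms on the closed simplices, compatible with restriction to faces. A cochain in $C^q(K)$ is an alternating function of $q+1$ vertices lying in a common simplex; this is the same as a cellular cochain. By Stokes's theorem, integration
\[
I\colon\Omega^q(K)\to C^q(K),\qquad (I\omega)(\sigma)=\int_\sigma\omega ,
\]
satisfies $\delta\circ I=I\circ d$. It induces the de\,Rham isomorphism~\cite{Swa}, so a closed form $\omega$ represents the class of the cocycle $I\omega$.

\begin{defn}[\cite{Gro,BK}]
Let $p\colon\tilde X\to X$ be the universal covering of a finite simplicial complex, and let $k\geq1$. A class in $H^k(X)$ is \emph{hyperbolic} if it is represented by a form $\omega$ such that $p^*\omega=d\alpha$ for a bounded form $\alpha\in\Omega^{k-1}(\tilde X)$. We write $V^k_{hyp}(X)$ for the space of these classes.
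\end{defn}

By compactness, lifting any other Riemannian metric from $X$ gives the same bounded forms.

To pass from cochains back to forms, let $a\in C^q(K)$. On a simplex with vertex set $S$, extend $a$ to an alternating $(q+1)$-linear form on $\R^S$. For a point $x$ of the simplex and tangent vectors $\xi_1,\dots,\xi_q$, put
\begin{equation}\label{eq:W}
(Wa)_x(\xi_1,\dots,\xi_q)=q!\;a(x,\xi_1,\dots,\xi_q) .
\end{equation}
This is compatible with restriction to faces, so $Wa\in\Omega^q(K)$. Being defined simplex by simplex, $W$ commutes with pullback to coverings. If $|a|\leq C$ on all simplices, then~\eqref{eq:W} has absolute value at most $q!\,C\,|\xi_1|_1\cdots|\xi_q|_1$, where $|\cdot|_1$ is the sum of the absolute values of the coefficients. Thus, on a finite-dimensional complex, $W$ takes bounded cochains to bounded forms.

\begin{lem}[Whitney]\label{l:W}
For every cochain $a$ we have $IWa=a$ and $dWa=W\delta a$.
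\end{lem}

\begin{proof}
Parametrize the simplex $[v_0,\dots,v_q]$ by $x=v_0+\sum t_i(v_i-v_0)$. Since $a$ is alternating, $Wa=q!\,a(v_0,\dots,v_q)\,dt_1\wedge\dots\wedge dt_q$ on this simplex. The parameter domain has volume $1/q!$, which gives the first identity.

As~\eqref{eq:W} is linear in $x$, we have
\[
(dWa)_x(\xi_0,\dots,\xi_q)=q!\sum_i(-1)^i a(\xi_i,\xi_0,\dots,\widehat{\xi_i},\dots,\xi_q)=(q+1)!\;a(\xi_0,\dots,\xi_q).
\]
Let $\varepsilon\colon\R^S\to\R$ be the sum of the coordinates. The formula
\[
\delta a(u_0,\dots,u_{q+1})=\sum_i(-1)^i\varepsilon(u_i)\,a(u_0,\dots,\widehat{u_i},\dots,u_{q+1})
\]
holds for vertices, hence for all vectors. Since $\varepsilon(x)=1$ and $\varepsilon(\xi_i)=0$, it yields $\delta a(x,\xi_0,\dots,\xi_q)=a(\xi_0,\dots,\xi_q)$, and the second identity follows.
\end{proof}

We can now prove the theorem. For $k=2$ the assumption on homotopy groups is empty, and the statement is~\cite[Theorem~2.4]{BK}. The general case is~\cite[Theorem~2.5]{BK}.

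\begin{thm}\label{t:main}
Let $X$ be a finite simplicial complex with fundamental group $\pi$ and with $\pi_i(X)=0$ for $2\leq i\leq k-1$. Suppose that the pullback of $w\in H^k(B\pi)$ under the classifying map $c\colon X\to B\pi$ of the universal covering is hyperbolic. Then $f^*w$ is hyperbolic for every finite simplicial complex $Y$ and every continuous map $f\colon Y\to B\pi$.
\end{thm}

\begin{proof}
As a model for $B\pi$ take a CW complex $B$ obtained from $X$ by killing the higher homotopy groups, so that $c$ is the inclusion. By assumption this requires only cells of dimension greater than $k$. We may take $f$ to be cellular. (For both facts see~\cite[Section~4.1]{Hat}.) Let $p\colon\tilde B\to B$ and $r\colon\tilde Y\to Y$ be the universal coverings, and let $\tilde f\colon\tilde Y\to\tilde B$ be a lift of $f$. Then $\tilde X=p^{-1}(X)$, and in degrees at most $k$ the cellular cochains of $B$ and $\tilde B$ are those of $X$ and $\tilde X$.

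Let $\omega$ represent $c^*w$, and let $p^*\omega=d\alpha$ with $\alpha$ bounded. A cellular cocycle representing $w$ differs from $I\omega$ by the coboundary of an element of $C^{k-1}(X)=C^{k-1}(B)$. Hence $I\omega$ is itself a cocycle on $B$ representing $w$. Set
\[
z=f^*I\omega\in C^k(Y),\qquad b=\tilde f^*I\alpha\in C^{k-1}(\tilde Y).
\]
Then $z$ represents $f^*w$, and $\delta b=\tilde f^*p^*I\omega=r^*z$.

The cochain $b$ is bounded. Indeed, $|I\alpha|$ is bounded by a constant $C$, since all $(k-1)$-simplices have the same volume. So $|b(\tau)|\leq C\,|\tilde f_*\tau|_1$ for every $(k-1)$-simplex $\tau$ of $\tilde Y$. As $\tilde f$ is equivariant with respect to $f_*\colon\pi_1(Y)\to\pi$, the norm of the cellular chain $\tilde f_*\tau$ depends only on $r(\tau)$, and $Y$ has only finitely many simplices.

By Lemma~\ref{l:W}, the form $Wz$ is closed and represents $f^*w$, and the bounded form
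\[
\beta=Wb=W\tilde f^*I\alpha
\]
satisfies $d\beta=W\delta b=Wr^*z=r^*Wz$.
\end{proof}

\begin{rem}
The asphericity of $B$ played no role. Taking $B=X$, the same lines show that hyperbolic classes are natural under continuous maps of finite complexes. Taking $B=Y$ and $X$ its $k$-skeleton, they show that a class of degree $k\geq2$ is hyperbolic as soon as its restriction to the $k$-skeleton is.
\end{rem}

\begin{rem}\label{r:compare}
The proof in~\cite{BK} is an induction over the cells of a finite complex containing $X$ and $f(Y)$. On each lifted cell it chooses a local primitive, compares it with $\alpha$ using the cohomology of the boundary sphere, and extends the correction over the cell. It needs a bound for these extensions that is uniform over all lifts, which is asserted there without proof. It also needs forms to be pulled back and glued along attaching maps, and it ends with an appeal to naturality. All these steps disappear above, because the equation $\delta b=r^*z$ involves no cell of dimension greater than $k$, so that there is nothing to extend.

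The closest earlier argument is that of Gal and K\c{e}dra~\cite{GK}, who also pull back a cochain primitive along a cellular map defined on a $k$-skeleton. They do this on a subdivision of the bar construction, convert the result into a weakly bounded group cocycle, and recover a cochain primitive from such a cocycle by a contracting homotopy. Their conclusion concerns cochains. To return to forms one can, for manifolds, invoke Milizia's $\ell^\infty$ de\,Rham theorem~\cite{Mil}, as in~\cite[Proposition~2.12]{Mar}. Claudon's argument~\cite[Appendix]{BDT}, in degree two, also goes through weakly bounded cocycles. Our proof omits the passage to group cocycles and back, and replaces the comparison theorem by Lemma~\ref{l:W}. In particular, it requires no bounded homotopy between $WI$ and the identity, and no Poincar\'e lemma with estimates, since we are free to choose $Wz$ as the representing form.

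The tools themselves are classical. The map $W$ is from~\cite[Chapter~IV]{Whi}, its description as a contraction with the position vector can be found for example in~\cite[Section~2.2]{BG}, and Dodziuk~\cite{Dod} used it on infinite coverings in the $L^2$ setting.
\end{rem}

\section{Amenable fundamental groups}\label{s:amenable}

The vanishing theorem~\cite[Theorem~3.2]{BK} was first deduced from results of Thom, Brooks and Cheeger. It is known that integration over simplices shortens this proof too. We include the argument, which is Bowden's~\cite{Bow}, for use in the next section; compare also~\cite{ABW,GK}.

\begin{thm}[\cite{BK}]\label{t:amenable}
If the fundamental group $\pi$ of a finite simplicial complex $X$ is amenable, then every hyperbolic class on $X$ is zero.
\end{thm}

\begin{proof}
Let $p^*\omega=d\alpha$ with $\alpha$ a bounded $(k-1)$-form, and let $m$ be a right-invariant mean on $\pi$. For an oriented $(k-1)$-simplex $\tau$ of $X$ with lift $\tilde\tau$, put
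\[
e(\tau)=m\big(\gamma\mapsto I\alpha(\gamma\tilde\tau)\big).
\]
By invariance this does not depend on the lift. For a $k$-simplex $\sigma$, the function $\gamma\mapsto I\alpha(\gamma\,\partial\tilde\sigma)$ is constant with value $I\omega(\sigma)$. Therefore $\delta e=I\omega$.
\end{proof}

\section{An application and an example}\label{s:examples}

Following~\cite{Gro,BK}, let $V^k_{hyp}(B\pi)$ consist of the classes all of whose pullbacks to finite simplicial complexes are hyperbolic. The surjectivity in the next statement is proved in~\cite{BK} for $k=2$ and by Fu, Wang and Wu~\cite[Corollary~3.1]{FWW} in general, in both cases by way of aspherical classes. It can be read off directly from the cochains used above.

\begin{cor}\label{c:iso}
For $X$ as in Theorem~\ref{t:main}, the map $c^*\colon V^k_{hyp}(B\pi)\to V^k_{hyp}(X)$ is an isomorphism.
\end{cor}

\begin{proof}
It is injective because $B$ and $X$ have the same $k$-skeleton. If $\omega$ represents a hyperbolic class on $X$ and $p^*\omega=d\alpha$, then $p^*I\omega=\delta I\alpha$ holds on $\tilde B$. Hence $I\omega$ is a cocycle on $B$. Its class restricts to $[\omega]$, and is hyperbolic by Theorem~\ref{t:main}.
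\end{proof}

In every degree $k\geq3$, both Theorem~\ref{t:main} and Corollary~\ref{c:iso} fail without the assumption on homotopy groups. To see this we use the following known result.

\begin{thm}[see \cite{Sik}]\label{t:volume}
On a closed oriented Riemannian manifold with non-amenable fundamental group, the lift of the volume form to the universal covering has a bounded primitive.
\end{thm}

Consider a smooth triangulation of $M=T^k\#(S^1\times S^{k-1})$. Here $\pi=\Z^k*\Z$ and $B\pi=T^k\vee S^1$, so $H^k(B\pi)$ is spanned by a class $w$ pulled back from the torus. The composition $M\to B\pi\to T^k$ agrees on fundamental groups with the degree one map collapsing the second summand, and so is homotopic to it. Thus $c^*w\neq0$. Since $\pi$ contains a free group of rank two, $c^*w$ is hyperbolic by Theorem~\ref{t:volume}. However, the restriction of $w$ to $T^k$ is non-zero, and so is not hyperbolic by Theorem~\ref{t:amenable}. It follows that $V^k_{hyp}(B\pi)=0$.

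\begin{rem}
Gal and K\c{e}dra~\cite{GK} ask whether a hyperbolic class in the image of $c^*$ must come from a weakly bounded class on $B\pi$ when no connectivity is assumed. They prove that weakly bounded classes of positive degree vanish on amenable groups, so no non-zero multiple of $w$ is weakly bounded. The class $c^*w$ on $M$ therefore shows that the answer is negative.
\end{rem}

\end{document}
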